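# QUANTUM DYNAMICS OF THE COMPACTIFIED TRIGONOMETRIC RUIJSENAARS-SCHNEIDER MODEL WITH COLLIDING PARTICLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compactified trigonometric Ruijsenaars-Schneider model has been quantized at the couplings of type (i), where its configuration space is a simplex. We treat the remaining couplings, of type (ii), where the classical particles can collide. For any number $n$ of particles we construct commuting Hamiltonians on a finite lattice over a polytope with $2n$ facets. Their joint spectrum is simple and is labelled by the lattice itself. The eigenfunction transform is given by an explicit finite sum. It is unitary and symmetric, and together with a Gaussian it generates a projective representation of $SL(2,\mathbb Z)$. Under a coprimality condition, which always holds when $n$ is a prime power, we express the normalized wave functions through Macdonald polynomials at roots of unity.

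**Contents.** 1. Introduction. 2. The classical system. 3. Quantization. 4. Wave functions. 5. Miscellanea. Appendix A. A functional identity. Appendix B. Macdonald polynomials on the polytope.

## 1. Introduction

Ruijsenaars [R2] showed that for $0<g<L/n$ the relative motion governed by

$$\mathcal H=\sum_{j=1}^n\cos(\mathsf p_j)\prod_{i\ne j}\left|1-\frac{\sin^2(\pi g/L)}{\sin^2(\pi(x_j-x_i)/L)}\right|^{1/2}\tag{1.1}$$

extends to a self-dual integrable system on $\mathbb{CP}^{n-1}$. Van Diejen and Vinet [DV] quantized this system on a lattice over a simplex. They found an orthonormal eigenbasis of discretized Macdonald polynomials, symmetric in the spatial and spectral variables. Their results were later extended to other root systems [DE] and to elliptic interactions [DG].

Fehér and Kluck [FK] discovered that (1.1) has a compact self-dual completion for every generic $g\in(0,L)$, and that there are two kinds of coupling. At *type (i)* couplings the phase space is again $\mathbb{CP}^{n-1}$, and Görbe and Hallnäs [GH] extended the solution of [DV] to all of these. At *type (ii)* couplings, which occur for $n\ge4$, particles can collide and the action variables become singular. Fehér and Dullin [FD] recently described the singular fibres. They also point out that type (ii) is the prevailing case: it accounts for order $n^2$ coupling intervals, against $O(n)$ for type (i). To our knowledge the type (ii) systems have not been quantized before.

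This paper quantizes and solves them. Fitting a lattice to the walls of the configuration space forces $L$ and $g$ to be integers. With $k=\lfloor ng/L\rfloor$ and $x_{j+n}=x_j-L$, the wave functions live on the set $\mathcal P$ of weights of $SU(n)$ satisfying

$$x_j-x_{j+k}<g\le x_j-x_{j+k+1}\qquad(j\in\mathbb Z).$$

We prove that the Ruijsenaars operators $H_1,\dots,H_{n-1}$, restricted to $\mathcal P$, are commuting normal operators. Our main result, Theorem 4.3, provides an orthonormal basis $\Psi_y$, $y\in\mathcal P$, with

$$H_r\Psi_y=e_r(e^{2\pi iy_1/L},\dots,e^{2\pi iy_n/L})\,\Psi_y,\qquad \Psi_y(x)=\Psi_x(y).$$

Here $e_r$ is the elementary symmetric polynomial. Together with [DV, GH], this settles the eigenvalue problem for both types of coupling.

The method of [DV, GH] does not apply directly. The coefficients of the Macdonald operators vanish on only half of the walls, so a Macdonald polynomial need not restrict to an eigenfunction. In particular there is no factorized wave function to start from. The coefficients also have poles one step away from $\mathcal P$, so even commutativity needs a new argument. We therefore prove self-duality first and read off the spectrum from it.

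Writing the Fourier transform as a product of three Gaussians is an idea from Cherednik's theory of double affine Hecke algebras [C]; see also [K] for roots of unity and [DKKSS] for the hyperbolic model. We also use the raising operators of Kirillov and Noumi [KN] and the wheel conditions of Feigin, Jimbo, Miwa and Mukhin [FJMM]. Related periodic configurations label the double affine Hecke algebra modules of Bittmann, Chandler, Mellit and Novarini [BCMN]. We expect our Hilbert space to be the spherical part of such a module, but we neither prove nor use this.

Sect. 2 recalls the classical configuration space. Sect. 3 constructs the Hamiltonians and proves their commutation relations. Sect. 4 diagonalizes them and gives two formulas for the wave functions. The first holds in all cases. The second, in terms of Macdonald polynomials, is proved only when $k$ or $k+1$ is coprime to $n$. Sect. 5 treats the modular group, the dimension and an example. Two proofs are deferred to the appendices.

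*Note.* In the notation of [DV], $n=N+1$ and $L=2\pi/\alpha$. The parameter $y$ of [FK, FD] equals $\pi g/L$.

## 2. The classical system

### 2.1. Notation

Let $n\ge2$, and let $\mathbb E\subset\mathbb R^n$ be the hyperplane $x_1+\dots+x_n=0$. It contains the root lattice $Q=\mathbb E\cap\mathbb Z^n$ and the weight lattice $\Lambda=\{x\in\mathbb E\mid x_i-x_j\in\mathbb Z\}$. For $J\subset\{1,\dots,n\}$, let $e_J$ be the indicator vector and $\nu_J$ its orthogonal projection onto $\mathbb E$. Coordinates are extended by $x_{j+n}=x_j-L$, and index sets are read modulo $n$. The affine Weyl group $\mathcal W=S_n\ltimes LQ$ has the open alcove $\mathcal A=\{x\in\mathbb E\mid x_1>\dots>x_n>x_1-L\}$.

We write

$$q^s=e^{2\pi is/L},\quad [s]=\sin(\pi s/L),\quad t=q^g,\quad\kappa=q^{1/n},\quad\zeta=e^{2\pi i/n},$$

$$z_j=q^{x_j},\qquad z_J=\prod_{j\in J}z_j,\qquad E_r(x)=\sum_{|J|=r}z_J .$$

The functions $E_1,\dots,E_{n-1}$ separate the $\mathcal W$-orbits in $\mathbb E$, and hence the points of $\mathcal A$. The rotation $(\sigma x)_j=x_{j+1}+L/n$ preserves $\mathcal A$, and $E_r(\sigma x)=\zeta^rE_r(x)$.

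### 2.2. The configuration space

Suppose that $0<g<L$ and that $mg\notin L\mathbb Z$ for $m=1,\dots,n$. Put $k=\lfloor ng/L\rfloor$ and $p=k+1$. By [FK] (see also [FD, Sect. 2.3]), the positions and the action variables both range over the polytope

$$x_j-x_{j+k}\le g\le x_j-x_{j+p}\qquad(j=1,\dots,n).\tag{2.1}$$

The coupling is of type (i) if this polytope lies in $\mathcal A$, and of type (ii) otherwise.

At type (ii), all $2n$ inequalities define facets. Indeed, $\sigma$ permutes each of the two families cyclically. If one family were redundant, the polytope would be a simplex whose vertices are, modulo $L$, arithmetic progressions of step $g$. These vertices lie in $\mathcal A$, so the whole simplex would too.

## 3. Quantization

### 3.1. The difference operators and the quantization condition

Let $T_\nu$ denote translation by $\nu$. Ruijsenaars' formal operators [R1] are

$$\sum_{|J|=r}V_J^{1/2}(x)\,T_{\nu_J}\,V_J^{1/2}(-x),\qquad V_J(x)=\prod_{i\in J,\ j\notin J}\frac{[x_i-x_j+g]}{[x_i-x_j]}.$$

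The square of the coefficient of $T_{\nu_J}$ is

$$V_J(x)V_J(-x-\nu_J)=\prod_{i\in J,\ j\notin J}u(x_i-x_j),\qquad u(d)=\frac{[d+g][d+1-g]}{[d][d+1]}.\tag{3.1}$$

The zeros of $u$ stop a distance between two particles from passing between $g-1$ and $g$. The quantum walls corresponding to (2.1) are therefore $a_j=0$ and $b_j=0$, where

$$a_j(x)=x_j-x_{j+p}-g,\qquad b_j(x)=g-1-x_j+x_{j+k}.$$

These functions satisfy

$$x_j-x_{j+1}=1+a_j+b_{j+1}=1+a_{j-k}+b_{j-k},\tag{3.2}$$

$$\sum_{j=1}^na_j=M:=pL-ng,\qquad\sum_{j=1}^nb_j=M':=n(g-1)-kL .$$

As in [DV, GH], we require the lattice, a coset of $\Lambda$, to fit every wall. At type (ii) this means that all $a_j$ and $b_j$ take integer values on it. By (3.2), this holds exactly when $L,g\in\mathbb Z$ and the coset is $\Lambda$. The walls enclose a polytope with nonempty interior exactly when $M,M'>0$. **From now on we assume**

$$L,g,k\in\mathbb Z,\qquad 0\le k<n,\qquad M\ge1,\qquad M'\ge1.\tag{3.3}$$

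Then $L=n+M+M'>n$ and $2\le g\le L-1$. No genericity of $g/L$ is needed below, so integral couplings of type (i) are included.

### 3.2. The Hilbert space

Let

$$\mathcal P=\{x\in\Lambda\mid a_j(x)\ge0,\ b_j(x)\ge0\text{ for all }j\},$$

and let $\tilde{\mathcal P}\subset\mathbb Z^n$ be defined by the same inequalities, so that $\tilde{\mathcal P}$ projects onto $\mathcal P$. By (3.2), $\mathcal P\subset\mathcal A$. It follows that, for $x\in\mathcal P$ and $i,j\in\mathbb Z$,

$$x_i-x_j\ge g\iff j-i\ge p.\tag{3.4}$$

Our Hilbert space is $\ell^2(\mathcal P)$, with the inner product linear in the first argument. Functions on $\mathcal P$, such as $E_r$ and $z_J$, also denote the corresponding multiplication operators.

**Lemma 3.1** (Connectedness). *The set $\mathcal P$ is nonempty, and any two of its points are joined by a path in $\mathcal P$ with steps $\nu_{\{j\}}$.*

*Proof.* The point $x_j=\lfloor-jL/n\rfloor$ lies in $\tilde{\mathcal P}$. Let $x\ne x'$ be points of $\tilde{\mathcal P}$. After adding a multiple of $(1,\dots,1)$ to $x'$, we may assume $x\le x'$ componentwise. Put $J=\{j\mid x_j<x'_j\}$. It suffices to find $j\in J$ with $x+e_{\{j\}}\in\tilde{\mathcal P}$.

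If $j\in J$ fails, then either $a_{j-p}(x)=0$, which forces $j-p\in J$, or $b_j(x)=0$, which forces $j+k\in J$. If every $j\in J$ fails, we obtain a cycle modulo $n$ with $l$ steps of the first kind and $l'$ of the second, where $l+l'>0$. Comparing indices and positions gives $l'k-lp=mn$ and $lg-l'(g-1)=-mL$ for some integer $m$. Hence $lM+l'M'=0$, contradicting (3.3). ∎

Define the sign

$$s_J=(-1)^{\#\{(i,j)\in J\times J^c\ \mid\ i-j\equiv1,\dots,k\ (\mathrm{mod}\ n)\}}$$

and the positive weight

$$\Delta(x)=\prod_{1\le i<j\le n}\Big([x_i-x_j]\ {\prod_{|s|<g}}'\ \big|[x_i-x_j+s]\big|\Big),$$

where $s$ runs over integers and the prime means that vanishing factors are omitted.

**Lemma 3.2** (Signs and weights). *If $x$ and $x+\nu_J$ lie in $\mathcal P$, then $V_J(x)$ and $V_J(-x-\nu_J)$ are finite and nonzero, both have sign $s_J=s_{J^c}$, and*

$$\Delta(x)V_J(x)=\Delta(x+\nu_J)V_J(-x-\nu_J).$$

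*Proof.* For $i\in J$ and $j\notin J$, choose the representative with $i-n<j<i$. The corresponding factor of $V_J(x)$ is $[d-g]/[d]$ with $d=x_j-x_i\in(0,L)$. Apply (3.4) to $x$ and to $x+\nu_J$. This gives $d<g$ if $i-j\le k$, and $d>g$ otherwise. So $V_J(x)$ has sign $s_J$.

In the same way, $V_J(-x-\nu_J)=V_{J^c}(x+\nu_J)$ has sign $s_{J^c}$. A cyclic shift moves as many indices out of $J$ as into it, so $s_J=s_{J^c}$.

Finally, when a distance $d$ increases by one, its factor in $\Delta$ is multiplied by the absolute value of $[d+1][d+g]/([d][d+1-g])$. This gives the last identity. ∎

We can now define

$$(\tau_Jf)(x)=\begin{cases}s_J\sqrt{V_J(x)V_J(-x-\nu_J)}\;f(x+\nu_J)&\text{if }x+\nu_J\in\mathcal P,\\0&\text{otherwise,}\end{cases}\qquad H_r=\sum_{|J|=r}\tau_J .\tag{3.5}$$

The matrices $H_r$ are real, $H_r^*=H_{n-r}$, and $H_0=H_n=1$. The self-adjoint Hamiltonians are $\frac12(H_r+H_r^*)$. For $r=1$ the classical counterpart is $(-1)^k$ times (1.1).

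By Lemma 3.2, $\Delta^{-1/2}\tau_J\Delta^{1/2}$ is the truncation of $V_J(x)T_{\nu_J}$ to $\mathcal P$. The $E_r$ separate the points of $\mathcal P$, so by Lemma 3.1 *the operators $E_r$ and $H_r$ together act irreducibly on $\ell^2(\mathcal P)$.*

### 3.3. Commutation relations

A product of two formal operators contains terms that leave $\mathcal P$ and return to it, possibly through a pole. To control these terms we use the deformation

$$L\to L+n\epsilon,\qquad g\to g+p\epsilon,\qquad x_j\to x_j-j\epsilon,\tag{3.6}$$

which leaves every $a_j$ unchanged. For disjoint index sets $A$ and $B$, put $U(A,B)=\prod_{i\in A,\,j\in B}u(x_i-x_j)$. Let $U_\epsilon(A,B)$ be its deformation by (3.6).

**Lemma 3.3** (Boundary terms). *Let $A,B,C$ be disjoint, and let $x$ and $x''=x+2e_C+e_A+e_B$ lie in $\tilde{\mathcal P}$. Put $x'=x+e_C+e_A$. As $\epsilon\to0$, the quantity $U_\epsilon(A,B)$ tends to the finite value $U(A,B)$ if $x'\in\tilde{\mathcal P}$, and to $0$ otherwise.*

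*Proof.* Call an index $j$ modulo $n$

- a *pole* if $j\in B$, $j+1\in A$ and $x_j-x_{j+1}=1$;
- an *$a$-zero* if $j\in B$, $j+p\in A$ and $a_j(x)=0$;
- a *$b$-zero* if $j\in A$, $j+k\in B$ and $b_j(x)=0$.

The poles account for all denominators of $U_\epsilon$ that vanish at $\epsilon=0$, and each of these vanishes to first order. An $a$-zero makes $U_\epsilon$ vanish identically. Each $b$-zero gives a numerator vanishing to first order.

A pole implies $x'_j=x'_{j+1}$, so there are no poles if $x'\in\tilde{\mathcal P}$. This proves the first claim.

Suppose that $x'\notin\tilde{\mathcal P}$. If $a_j(x')<0$, then $a_j(x)=a_j(x'')=0$ and $j$ is an $a$-zero. Likewise, if $b_j(x')<0$, then $j$ is a $b$-zero. We may therefore assume that there is no $a$-zero and at least one $b$-zero. We must show that there are more $b$-zeros than poles.

Let $j$ be a pole. Then also $x''_j-x''_{j+1}=1$. By (3.2), the functions $a_j,b_{j+1},a_{j-k},b_{j-k}$ vanish at both $x$ and $x''$. Hence $j+p$ and $j-k$ lie in $A\cup B$. As there is no $a$-zero, $j+p\in B$ and $j-k\in A$. So $j+1$ and $j-k$ are $b$-zeros.

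Let $X$ be the set of poles. If there were at most $|X|$ $b$-zeros, then $X$ would be nonempty and $X+1=X-k$, that is, $X+p=X$. For $j\in X$ this would give $0=a_j+a_{j+p}+\dots+a_{j+(n-1)p}=M$, contradicting (3.3). ∎

Taking $C=\emptyset$, $A=J$ and $B=J^c$ shows that the zero boundary values in (3.5) are limits of the coefficients (3.1).

We next introduce

$$H(v)=\sum_{r=0}^n(-v)^rH_r,\qquad K_r(v)=\sum_{|J|=r}z_J\sum_{I\subset J}(-v)^{|I|}\tau_I .$$

The $K_r(v)$ are truncations of the Kirillov-Noumi operators [KN, Eq. (3.4)]. The constant term of $K_r(v)$ is $E_r$, and its coefficient of $(-v)^r$ is

$$G_r=\sum_{|J|=r}z_J\tau_J .$$

**Proposition 3.4** (Integrability and exchange relation). *The $H_r$ commute, and hence are normal. Moreover,*

$$H(\kappa^rv)\,K_r(v)=K_r(qv)\,H(v).\tag{3.7}$$

*Proof.* Conjugate by $\Delta^{1/2}$ and lift to functions on $\tilde{\mathcal P}$. Then $\tau_I$ becomes the truncation of $V_IT_{e_I}$. Let $\tilde K_r$ be defined like $K_r$, but with $z_j=q^{x_j}$ for $x\in\tilde{\mathcal P}$. For functions $\phi,\psi$ of one variable, put

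$$\mathcal O[\phi,\psi]=\sum_I\prod_{i\in I}\phi(z_i)\prod_{j\notin I}\psi(z_j)\,\tau_I .$$

Thus $H(v)=\mathcal O[-v,1]$ and $\sum_rw^r\tilde K_r(v)=\mathcal O[-vwz,\,1+wz]$.

Fix $x$ and $x''=x+2e_C+e_D$ in $\tilde{\mathcal P}$, with $C\cap D=\emptyset$. For $D=A\sqcup B$ and $x'=x+e_C+e_A$, we have

$$V_{C\cup A}(x)\,V_{C\cup B}(x')=\Omega\,U(A,B).$$

Here $\Omega$ collects the pairs of indices not contained in $D$, and it does not depend on the splitting of $D$. So the $(x,x'')$ entry of $\mathcal O[\phi_1,\psi_1]\,\mathcal O[\phi_2,\psi_2]$ is

$$\Omega\prod_{i\in C}\phi_1(z_i)\phi_2(qz_i)\prod_{i\notin C\cup D}\psi_1(z_i)\psi_2(z_i)\sum_{\substack{A\sqcup B=D\\x'\in\tilde{\mathcal P}}}U(A,B)\prod_{i\in A}\phi_1(z_i)\psi_2(qz_i)\prod_{j\in B}\psi_1(z_j)\phi_2(z_j).$$

Apply Lemma A.1 to the deformed data (3.6), let $\epsilon\to0$, and use Lemma 3.3. This shows that

$$\Phi(\alpha,\beta;c)=\sum_{\substack{A\sqcup B=D\\x'\in\tilde{\mathcal P}}}U(A,B)\prod_{i\in A}(\alpha+cqz_i)\prod_{j\in B}(\beta+cz_j)$$

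is symmetric in $\alpha$ and $\beta$. The identity $\Phi(-v,-v';0)=\Phi(-v',-v;0)$ gives $H(v)H(v')=H(v')H(v)$. The identity $\Phi(1,0;w)=\Phi(0,1;w)$ gives $H(v)\tilde K_r(v)=\tilde K_r(qv)H(v)$.

Finally, let $\Xi=\kappa^{x_1+\dots+x_n}$. Then $\tilde K_r=\Xi^rK_r$ and $H(v)\Xi^r=\Xi^rH(\kappa^rv)$, which yields (3.7). ∎

## 4. Wave functions

### 4.1. Constraints on the spectrum

For a joint eigenvector $f$ of the $H_r$, write $H(v)f=\prod_{j=1}^n(1-vY_j)f$. We call the multiset $Y$ the *roots* of $f$. Their product is $1$.

**Lemma 4.1** (Selection rule). *Let $f,f'$ be joint eigenvectors with roots $Y,Y'$, and let $0<r<n$. If $(E_rf,f')=0$, then $(G_rf,f')=0$. Otherwise there is a set $J$ with $|J|=r$ such that, up to ordering,*

$$Y'_j=\begin{cases}\kappa^{-r}qY_j&(j\in J),\\ \kappa^{-r}Y_j&(j\notin J),\end{cases}\qquad\text{and}\qquad(G_rf,f')=(E_rf,f')\prod_{j\in J}Y_j .$$

*Proof.* The polynomial $\varphi(v)=(K_r(v)f,f')$ has degree at most $r$. By (3.7) and normality,

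$$\varphi(v)\prod_j(1-\kappa^rvY'_j)=\varphi(qv)\prod_j(1-vY_j).$$

Suppose that $\varphi\ne0$. Since $q$ has order $L>n$, comparing the lowest and highest coefficients shows that $\varphi(0)\ne0$ and $\deg\varphi=r$. This proves the first claim.

Write $\varphi(v)=\varphi(0)\prod_{i=1}^r(1-vw_i)$. Then $(G_rf,f')=w_1\cdots w_r\,(E_rf,f')$. Adding multisets formally, we have

$$\kappa^rY'+w=Y+qw .$$

Since $E_r^*=E_{n-r}$, the same reasoning applies to $(E_{n-r}f',f)\neq0$. After multiplication by $\kappa^r$, it gives a multiset $w'$ of size $n-r$ with

$$qY+w'=\kappa^rY'+qw' .$$

Hence the signed multiset $Y-w-w'$ is invariant under multiplication by $q$. Its positive and negative parts each have size at most $n<L$, so both are empty. Thus $Y=w+w'$ and $\kappa^rY'=qw+w'$. ∎

To define a Gaussian function of the $H_r$, we need to know that the roots lie on the lattice.

**Lemma 4.2** (Integrality). *The roots of every joint eigenvector satisfy $Y_1^L=\dots=Y_n^L$.*

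*Proof.* Let $(Rf)(x)=f(\sigma x)$, and let $\chi$ be the function $z_1^L=\dots=z_n^L$ on $\mathcal P$. Then $\chi^n=1$ and

$$RH_r=H_rR,\qquad RE_r=\zeta^rE_rR,\qquad H_r\chi=\zeta^{-r}\chi H_r,\qquad R\chi=\zeta^L\chi R .$$

Decompose $\ell^2(\mathcal P)$ into joint eigenspaces of the $H_r$ and $R$, labelled by $(Y,\varrho)$. By Lemma 4.1, the operators $E_r$ preserve the multiset $\{\varrho Y_j^L\}$. By irreducibility, this multiset is the same on all eigenspaces.

Suppose the lemma fails. Then some member $\eta$ of this multiset has multiplicity $m$ with $0<m<n$. Call a root *marked* if $\varrho Y_j^L=\eta$, and let $Z$ act on each eigenspace by the product of the marked roots. The operator $\chi$ sends $(Y,\varrho)$ to $(\zeta^{-1}Y,\zeta^L\varrho)$. Therefore

$$Z\chi=\zeta^{-m}\chi Z,\qquad \zeta^{-m}\ne1.\tag{4.1}$$

We obtain a contradiction by deforming the $E_r$ continuously into $ZE_rZ^{-1}$.

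*Step 1: the deformation.* By Lemma 4.1,

$$E_r=\sum_sE_{r,s},\qquad ZE_{r,s}Z^{-1}=q^{s-rm/n}E_{r,s},$$

where $s$ counts the marked roots in $J$. Thus $0\le s\le m$ and $0\le r-s\le n-m$. For real $\theta$, put

$$E_r(\theta)=\sum_sq^{\theta(s-rm/n)}E_{r,s}.$$

Then $E_r(0)=E_r$, $E_r(1)=ZE_rZ^{-1}$ and $E_0(\theta)=E_n(\theta)=1$. Conjugation by $Z$ commutes with conjugation by $\chi$ and by $R$. So $E_r(\theta)$ commutes with $\chi$, and $RE_r(\theta)=\zeta^rE_r(\theta)R$.

With $\mathsf E(v)=\sum_r(-v)^rE_r$, a direct check of matrix entries gives

$$(H_1-vG_1)\,\mathsf E(\kappa v)=\mathsf E(v)\,(H_1-qvG_1),\qquad(q-1)G_1=\kappa H_1E_1-E_1H_1.\tag{4.2}$$

Eliminate $G_1$ and take a coefficient of $v$ in the first relation. Each term then contains $H_1$, which commutes with $Z$, and at most two factors $E_r$, of a fixed total degree $d$. The relations $E_rE_{r'}=E_{r'}E_r$ are homogeneous in the same sense.

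In such a relation, the sum $s$ of the second indices satisfies $0\le s\le2m$ and $0\le d-s\le2(n-m)$. It therefore ranges over an interval of length at most $n<L$. Conjugation by $Z$ separates these values, so the relation holds for each $s$ separately. Consequently the $E_r(\theta)$ commute and satisfy (4.2), with $G_1(\theta)$ defined by the second formula there.

*Step 2: the spectrum does not move.* The joint spectrum at $\theta=0$ is simple. For small $\theta$, the $E_r(\theta)$ therefore have rank-one joint spectral projectors $\Pi_x(\theta)$, $x\in\mathcal P$, which are continuous in $\theta$. Write the corresponding eigenvalue of $\mathsf E(v;\theta)$ as $\prod_i(1-vz_i(x,\theta))$, with $z_i(x,\theta)$ close to $q^{x_i}$. Recall that the $n$ numbers $q^{x_i}$ are distinct.

Let $x$ and $x'=x+\nu_{\{j\}}$ lie in $\mathcal P$. For small $\theta$ we have $\Pi_xH_1\Pi_{x'}\ne0$, and $\Pi_xG_1(\theta)\Pi_{x'}=w\,\Pi_xH_1\Pi_{x'}$ with $w$ close to $q^{x_j}$. By (4.2),

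$$(1-vw)\prod_i\big(1-\kappa vz_i(x',\theta)\big)=(1-qvw)\prod_i\big(1-vz_i(x,\theta)\big).$$

Hence $w=z_j(x,\theta)$ and $\kappa z_i(x',\theta)=q^{\delta_{ij}}z_i(x,\theta)$. By Lemma 3.1, the ratio $c_i=z_i(x,\theta)/q^{x_i}$ is independent of $x$.

The relation with $R$ gives $z_i(\sigma x,\theta)=\zeta z_{i+1}(x,\theta)$, so all $c_i$ are equal. Their product is $1$ and they are close to $1$. Thus $c_i=1$.

*Step 3: the contradiction.* Let $F$ be the polynomial expressing $\frac1n\sum_jz_j^L$ in terms of $E_1,\dots,E_{n-1}$. By Step 2,

$$F(E_1(\theta),\dots,E_{n-1}(\theta))=\sum_x\chi(x)\Pi_x(\theta)$$

for small $\theta$. The operator $\chi$ commutes with $\Pi_x(\theta)$. It acts on the range of this projector by an $n$th root of unity, which equals $\chi(x)$ by continuity. So $F(E_1(\theta),\dots,E_{n-1}(\theta))=\chi$ for small $\theta$, and by analyticity for all $\theta$. At $\theta=1$ this reads $Z\chi Z^{-1}=\chi$, contradicting (4.1). ∎

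### 4.2. The eigenbasis

By Lemma 4.2, the roots of a joint eigenvector have the form $Y_j=q^{y_j}$, with $y\in\Lambda$ determined up to $\mathcal W$. The Gaussian

$$\gamma(y)=q^{\langle y,y\rangle/2}$$

is even and $\mathcal W$-invariant on $\Lambda$. We may therefore define a unitary operator $\Gamma$ which acts by $\gamma(y)$ on the joint eigenspace labelled by $y$. We also write $\gamma$ for multiplication by $\gamma(x)$.

**Theorem 4.3** (Diagonalization and self-duality). *Assume (3.3). The operator $\mathcal F=\gamma\,\Gamma\,\gamma$ is unitary, its matrix is symmetric, and $H_r\mathcal F=\mathcal FE_r$. Thus the functions $\Psi_y(x)=\mathcal F(x,y)$, $y\in\mathcal P$, form an orthonormal basis of $\ell^2(\mathcal P)$ with*

$$H_r\Psi_y=E_r(y)\Psi_y,\qquad\Psi_y(x)=\Psi_x(y).$$

*The joint spectrum of $H_1,\dots,H_{n-1}$ is simple, and $\frac12(H_r+H_r^*)$ has the eigenvalues $\sum_{|J|=r}\cos(2\pi\langle\nu_J,y\rangle/L)$, $y\in\mathcal P$.*

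*Proof.* Put $c_r=q^{r(n-r)/2n}$. For $|J|=r$ and $x\in\Lambda$,

$$\gamma(x+\nu_J)=c_r\,\gamma(x)\prod_{j\in J}q^{x_j}.$$

Applied to the positions, this gives $\gamma^{-1}H_r\gamma=c_rG_r$.

Now let $f,f'$ be joint eigenvectors with labels $y,y'$. If $(E_rf,f')\ne0$, then Lemma 4.1 gives $y'\in\mathcal W(y+\nu_J)$, and

$$(\Gamma E_r\Gamma^{-1}f,f')=\frac{\gamma(y')}{\gamma(y)}(E_rf,f')=c_r(G_rf,f').$$

If $(E_rf,f')=0$, both sides vanish. Hence $\Gamma E_r\Gamma^{-1}=\gamma^{-1}H_r\gamma$, that is, $\mathcal FE_r\mathcal F^{-1}=H_r$. The joint spectrum is simple because the $E_r$ separate the points of $\mathcal P$.

The $H_r$ are real, so complex conjugation maps the eigenspace labelled by $y$ to the one labelled by $-y$. Since $\gamma$ is even, $\overline\Gamma=\Gamma^{-1}=\Gamma^*$. Thus $\Gamma$ is symmetric, and so is $\mathcal F$. ∎

The definition of $\Gamma$ can be replaced by a finite formula that involves only the coefficients (3.5). Let $\delta=\frac12(n-1,n-3,\dots,1-n)$. For a dominant weight $\mu$, let $\mu'$ be the conjugate of the partition $(\mu_1-\mu_n,\dots,\mu_{n-1}-\mu_n)$, and put

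$$s_\mu(H)=\det\big(H_{\mu'_i-i+j}\big),$$

where $H_r=0$ for $r\notin\{0,\dots,n\}$. The Gauss sum $\mathfrak g=\sum_{\xi\in\Lambda/LQ}\gamma(\xi)^{-1}$ is nonzero, since $q^{\langle\xi,\xi'\rangle}$ is a nondegenerate pairing on $\Lambda/LQ$.

**Proposition 4.4** (Explicit formula). *For $x,y\in\mathcal P$,*

$$\Psi_y(x)=\frac{\gamma(x)\gamma(y)}{\mathfrak g\,\gamma(\delta)}\sum_{\xi\in\Lambda\cap\mathcal A}\frac{\prod_{i<j}2\sqrt{-1}\,[\xi_i-\xi_j]}{\gamma(\xi)}\;s_{\xi-\delta}(H)(x,y).$$

*Proof.* Put $A_\xi(y)=\det(q^{\xi_iy_j})$. Completing the square gives

$$\sum_{\xi\in\Lambda/LQ}\gamma(\xi)^{-1}q^{\langle\xi,y\rangle}=\mathfrak g\,\gamma(y)\qquad(y\in\Lambda).$$

Expanding both determinants, we obtain

$$\sum_{\xi\in\Lambda/LQ}\gamma(\xi)^{-1}A_\xi(\delta)A_\xi(y)=n!\,\mathfrak g\,\gamma(\delta)\gamma(y)A_\delta(y).$$

The summand is $\mathcal W$-invariant and vanishes on the walls of the alcove. So the left side is $n!$ times the sum over $\Lambda\cap\mathcal A$.

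Divide by $A_\delta(y)$, which is nonzero for $y\in\mathcal P$. By the dual Jacobi-Trudi formula and Theorem 4.3, $A_\xi(y)/A_\delta(y)$ is the eigenvalue of $s_{\xi-\delta}(H)$ on $\Psi_y$. This expresses $\Gamma$ as a linear combination of the $s_{\xi-\delta}(H)$. The Weyl denominator formula for $A_\xi(\delta)$ completes the proof. ∎

### 4.3. Macdonald polynomials

In this subsection assume that $\gcd(p,n)=1$. Let $\rho=g\delta$, let $\omega_i=\nu_{\{1,\dots,i\}}$, and let $\Lambda_M^+$ be the set of dominant weights with $\mu_1-\mu_n\le M$. For $x\in\mathcal P$, define

$$\mu(x)=\sum_{i=1}^{n-1}a_{ip-\ell}(x)\,\omega_i\in\Lambda_M^+,\qquad\ell=\tfrac12k(n+1)\in\mathbb Z .$$

Let $P_\lambda$ be the monic $A_{n-1}$ Macdonald polynomial with parameters $q,t$, viewed as a function on $\mathbb E$. We use the products of [DV]:

$$C_+(\mu)=\prod_{i<j}\prod_{s=0}^{\mu_i-\mu_j-1}\frac{[(j-i)g+s]}{[(j-i+1)g+s]},\qquad C_-(\mu)=\prod_{i<j}\prod_{s=1}^{\mu_i-\mu_j}\frac{[(j-i-1)g+s]}{[(j-i)g+s]},$$

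$$\mathcal N_0=n\prod_{h=1}^{n-1}\prod_{s=1}^{M-1}(1-q^{hg+s}),\qquad\mathcal N(\mu,\lambda)=\frac{C_+(\lambda)}{\mathcal N_0\,C_+(\mu)\,C_-(\mu)\,C_-(\lambda)} .$$

Individual factors may vanish at integral $L$ and $g$. We therefore evaluate $P_\lambda$ and $\mathcal N$ at $(L+n\epsilon,\,g+p\epsilon)$ and let $\epsilon\to0$.

**Proposition 4.5** (Macdonald form). *Let $\gcd(p,n)=1$ and $x,y\in\mathcal P$. As $\epsilon\to0$, the polynomial $P_{\mu(y)}$ has a limit and $\mathcal N(\mu(x),\mu(y))$ has a finite nonzero limit. With these limits,*

$$\Psi_y(x)=c_y\,\big|\mathcal N(\mu(x),\mu(y))\big|^{1/2}\,P_{\mu(y)}(x),$$

*where $|c_y|=1$ and $c_y$ does not depend on $x$.*

The proof is given in Appendix B.

*Remarks.* i. The substitution $(g,k)\to(L+1-g,\,n-1-k)$ interchanges the two families of walls. It preserves $\mathcal P$ and $u$, and it multiplies $H_r$ by $(-1)^{r(n-r)}$. So Proposition 4.5 also gives the eigenbasis when $\gcd(k,n)=1$. In particular it covers every case with $n$ a prime power. In the remaining cases, which first occur for $n=6$, we have Proposition 4.4 but no formula in terms of a single Macdonald polynomial.

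ii. For $k=0$, Proposition 4.5 gives the wave functions of [DV] at integral coupling. In general only part of $\Lambda_M^+$ occurs, both among the labels and in the support of the orthogonality measure.

## 5. Miscellanea

### 5.1. The modular group

Let $\mathcal C$ be the involution of $\ell^2(\mathcal P)$ induced by $x_j\mapsto-x_{n+1-j}$.

**Proposition 5.1** (Modular relations). *One has $\mathcal F^2=c\,\mathcal C$ with $|c|=1$, and $(\gamma\mathcal F^{-1})^3=\mathcal F^{-2}$. Hence $\mathcal F^{-1}$ and $\gamma$ generate a projective unitary representation of $SL(2,\mathbb Z)$.*

*Proof.* Transposing $H_r\mathcal F=\mathcal FE_r$ gives $\mathcal FH_{n-r}=E_r\mathcal F$. So conjugation by $\mathcal F^2$ sends $E_r$ to $E_{n-r}$ and $H_r$ to $H_{n-r}$. Conjugation by $\mathcal C$ does the same, and irreducibility gives the first relation. In particular $\mathcal F^2$ commutes with $\gamma$. The second relation now follows by inserting $\Gamma=\mathcal F\gamma\mathcal F^{-1}$ into $\mathcal F=\gamma\Gamma\gamma$. ∎

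### 5.2. The dimension

The binomial dimension formula of [DV] is replaced by a coefficient of the three-line circulant determinant of Loehr, Warrington and Wilf [LWW].

**Proposition 5.2** (Dimension). *The dimension of $\ell^2(\mathcal P)$ is $n/L$ times the absolute value of the coefficient of $v^{M'}w^n$ in*

$$\prod_{s=0}^{L-1}\big(1+vq^s+wq^{(1-g)s}\big).$$

*Proof.* A point of $\tilde{\mathcal P}$ gives an $L$-periodic set $X=\{x_j\mid j\in\mathbb Z\}$, and $L|\mathcal P|/n$ sets arise in this way. They are the sets with $n$ residues modulo $L$ for which

$$\alpha_s=p-|X\cap[s,s+g-1]|\qquad\text{and}\qquad\beta_s=|X\cap[s+1,s+g-1]|-k$$

are nonnegative for all $s$. With $\xi$ the indicator function of $X$, we have

$$\alpha_s+\beta_s+\xi_s=1=\alpha_s+\beta_{s-1}+\xi_{s+g-1}.\tag{5.1}$$

Send $s$ to $s$, $s+1$ or $s+1-g$ according as $\alpha_s$, $\beta_s$ or $\xi_s$ equals $1$. By (5.1) this is a permutation of $\mathbb Z/L$, and the three steps occur $M$, $M'$ and $n$ times.

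Conversely, such a permutation gives a solution of (5.1) in $\{0,1\}$. Then $\alpha_s+|X\cap[s,s+g-1]|$ is constant, and averaging shows that it equals $(M+ng)/L=p$. So the correspondence is bijective.

The product in the statement is the determinant of a circulant matrix, and the coefficient counts these permutations with signs. Moving one particle by one site changes the permutation exactly at three points, hence by a 3-cycle. By Lemma 3.1 all the signs agree. ∎

### 5.3. A four-particle example

Take $n=4$, $L=9$ and $g=4$. This coupling is of type (ii), with $k=1$, $M=2$ and $M'=3$. The lattice has eight points. Their gap vectors $(x_j-x_{j+1})_j$ are the rotations of $(3,2,2,2)$ and of $(3,2,3,1)$. On rotation-invariant functions, (3.5) gives

$$H_1\approx-\begin{pmatrix}0.1848&0.4299\\0.4299&0\end{pmatrix},\qquad H_2\approx\begin{pmatrix}-0.0642&0.6586\\0.6586&-0.3473\end{pmatrix}.$$

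The joint eigenvalues are approximately $(-0.5321,\,0.4679)$ and $(0.3473,\,-0.8794)$. These are the values of $(E_1,E_2)$ at the lattice points $\frac12(7,3,-3,-7)$ and $\frac12(7,1,-1,-7)$, in agreement with Theorem 4.3.

## Appendix A. A functional identity

Here $q,t$ and the $z_i$ are indeterminates, and

$$u(x_i-x_j)=u_{ij}=\frac{(tz_i-z_j)(tz_j-qz_i)}{t(z_i-z_j)(z_j-qz_i)} .$$

For $c=0$ the next lemma is Ruijsenaars' identity [R1]. The general case expresses a relation between the untruncated operators of [KN] and those of Macdonald. We include a proof and make no claim that this formal identity is new.

**Lemma A.1.** *For every finite set $D$, the sum*

$$\Phi_D(\alpha,\beta)=\sum_{A\sqcup B=D}\ \prod_{i\in A,\,j\in B}u_{ij}\prod_{i\in A}(\alpha+cqz_i)\prod_{j\in B}(\beta+cz_j)$$

*is symmetric in $\alpha$ and $\beta$.*

*Proof.* We show by induction on $|D|$ that $F_D=\Phi_D(\alpha,\beta)-\Phi_D(\beta,\alpha)$ vanishes. The case $D=\emptyset$ is trivial.

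The function $F_D$ is symmetric in the $z_i$, so its possible simple poles at $z_i=z_j$ cancel. The residue at $z_j=qz_i$ comes from the terms with $i\in A$ and $j\in B$. On this hyperplane, $(\alpha+cqz_i)(\beta+cz_j)$ is symmetric in $\alpha$ and $\beta$, and $u_{lj}=u_{il}$ for $l\ne i,j$. The residue is therefore a multiple of $F_{D\setminus\{i,j\}}=0$.

Hence, for a fixed $i\in D$, the function $F_D$ is a polynomial of degree at most one in $z_i$. The factors $u_{ij}$ and $u_{ji}$ tend to $1$ as $z_i\to0$ and as $z_i\to\infty$. So the two coefficients of this polynomial are $(\alpha+\beta)F_{D\setminus\{i\}}$ and $c(1+q)F_{D\setminus\{i\}}$. Both vanish. ∎

## Appendix B. Macdonald polynomials on the polytope

We prove Proposition 4.5, so $\gcd(p,n)=1$ throughout. Two published results are used.

First, the untruncated operators $\mathsf D_r=\sum_{|J|=r}V_J(x)T_{\nu_J}$ commute and preserve the symmetric polynomials in $z$, where $z_1\cdots z_n=1$. They are triangular with respect to the dominance order in the monomial basis $m_\lambda$. Their matrix entries are continuous in $(L,g)$, and the diagonal entries are $E_r(\rho+\lambda)$. The monic joint eigenpolynomials $P_\lambda$ have real coefficients. See [M, Ch. VI] and [DV, App. B].

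Second, for generic $(L,g)$ on the line $pL-ng=M$, and for $\lambda,\lambda'\in\Lambda_M^+$,

$$\sum_{\mu\in\Lambda_M^+}\frac{P_\lambda(\rho+\mu)P_{\lambda'}(-\rho-\mu)}{C_+(\mu)C_-(\mu)}=\delta_{\lambda\lambda'}\,\mathcal N_0\,\frac{C_-(\lambda)}{C_+(\lambda)}.\tag{B.1}$$

For $p=1$ this is [DV, Eq. (4.15a) and Prop. B.2]. There it is an identity of rational functions of $\kappa$ over $\mathbb Q(\zeta)$, with $t\kappa^M=\zeta$. The automorphism $\zeta\mapsto\zeta^p$ carries it to our line; compare [GH].

*Step 1: regularity of $P_{\mu(y)}$.* Let $\Sigma=\{x\in\Lambda\mid a_j(x)\ge0\text{ for all }j\}$, which contains $\mathcal P$. The formula for $\mu(x)$ defines a bijection $\Sigma\to\Lambda_M^+$, and

$$\rho+\mu(x)=(x_{p-\ell},x_{2p-\ell},\dots,x_{np-\ell})\in\mathcal Wx .$$

Let $y\in\mathcal P$ and $y'\in\Sigma\cap\mathcal Wy$. Then $y'_j=y_{w(j)}$ for a bijection $w$ of $\mathbb Z$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^n(w(j)-j)=0$. By (3.4), $w(j+p)-w(j)\ge p$. These differences sum to $np$ over a period, so each equals $p$. Thus $w(j)-j$ has the coprime periods $p$ and $n$. It is therefore zero, and $y'=y$.

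Put $\lambda=\mu(y)$. We have shown that, at $\epsilon=0$, the joint eigenvalue $E(\rho+\lambda)=(E_r(\rho+\lambda))_r$ differs from $E(\rho+\mu)$ for all other $\mu\in\Lambda_M^+$. So there is a polynomial $F_{y,\epsilon}$, with coefficients continuous at $\epsilon=0$, such that

$$F_{y,\epsilon}(E(\rho+\mu))=\delta_{\lambda\mu}\qquad(\mu\in\Lambda_M^+).$$

All dominant weights below $\lambda$ lie in $\Lambda_M^+$. Hence $P_\lambda=F_{y,\epsilon}(\mathsf D)\,m_\lambda$, which has a limit as $\epsilon\to0$.

*Step 2: the limit of $\mathcal N$.* Every factor of $C_\pm$ or $\mathcal N_0$ that vanishes at $\epsilon=0$ does so to first order, because $\gcd(p,n)=1$. For $x\in\mathcal P$, (3.4) and the inclusion $\mathcal P\subset\mathcal A$ give

$$\Big\lfloor\frac{x_i-x_j}L\Big\rfloor=\Big\lfloor\frac{j-i}n\Big\rfloor,\qquad\Big\lfloor\frac{x_i-x_j-g}L\Big\rfloor=\Big\lfloor\frac{j-i-p}n\Big\rfloor .$$

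Counting multiples of $L$ in the defining products, we see that the orders in $\epsilon$ of $C_\pm(\mu(x))$ do not depend on $x\in\mathcal P$.

Put $\phi_h=\lfloor hg/L\rfloor-\lfloor hp/n\rfloor$. Each of the $n-h$ pairs with $j-i=h$ contributes $\phi_h-\phi_{h-1}$ to the order of $C_-$. So $C_-$ has order $\sum_{h=1}^{n-1}\phi_h$.

Next use $hg+M-1=pL-(n-h)g-1$ and $2\sum_{h=1}^{n-1}\lfloor hp/n\rfloor=(n-1)k$. The order of $\mathcal N_0$ is then

$$\sum_{h=1}^{n-1}\Big(\Big\lfloor\frac{hg+M-1}L\Big\rfloor-\Big\lfloor\frac{hg}L\Big\rfloor\Big)=(n-1)k-2\sum_{h=1}^{n-1}\Big\lfloor\frac{hg}L\Big\rfloor=-2\sum_{h=1}^{n-1}\phi_h .$$

Therefore $\mathcal N(\mu(x),\mu(y))$ has order zero.

*Step 3: the second family of walls.* We construct a symmetric polynomial $\Theta$, nowhere zero on $\mathcal P$, such that

$$\big(F(\mathsf D)(\Theta f)\big)\big|_{\mathcal P}=\Delta^{-1/2}F(H)\,\Delta^{1/2}\big((\Theta f)|_{\mathcal P}\big)\tag{B.2}$$

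for every polynomial $F$ and every symmetric polynomial $f$.

Write $mp=1+cn$ with $0<m<n$, and put $b=cL-mg$. Following [FJMM], say that $z$ *contains a wheel* if

$$z_{i_l}=tq^{s_l}z_{i_{l+1}}\qquad(l\in\mathbb Z/m)$$

for some distinct indices $i_l$ and some integers $s_l\ge0$ with sum $b$.

No point of $\mathcal P$ contains a wheel. By (3.4), each link of a wheel would advance the index by at least $p$. The total advance would be $cn<mp$, which is impossible.

Every $x\in\Sigma\setminus\mathcal P$ contains a wheel. Indeed, $x_j-x_{j+k}\ge g$ for some $j$, and the indices $j,\ j+k,\ j+k+p,\ \dots,\ j+k+(m-1)p=j+cn$ provide one.

Now vary the parameters along the line $(L+m\epsilon',\,g+c\epsilon')$, which fixes $b$. Since $\gcd(m,c)=1$, for generic $\epsilon'$ the generic point containing a given wheel has distinct coordinates. At such a point, either the shift by $\nu_J$ again contains a wheel, or there is an $l$ with $s_l=0$, $i_{l+1}\in J$ and $i_l\notin J$. In the second case $V_J=0$. So the $\mathsf D_r$ preserve the ideal of symmetric polynomials vanishing at all points that contain a wheel.

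This ideal contains

$$\Theta=\prod_{(i_l),\,(s_l)}\ \sum_l\eta_l\,\big(z_{i_l}-tq^{s_l}z_{i_{l+1}}\big),$$

where the product runs over all choices of wheel data. For generic constants $\eta_l$, the polynomial $\Theta$ at $\epsilon'=0$ has no zero on $\mathcal P$. If $b<0$, there are no wheels and $\Theta=1$.

Letting $\epsilon'\to0$, we find that every $F(\mathsf D)(\Theta f)$ vanishes on $\Sigma\setminus\mathcal P$. Moreover, $V_J(x)=0$ whenever $x\in\mathcal P$ and $x+\nu_J\notin\Sigma$. On these polynomials, restriction to $\mathcal P$ therefore intertwines $\mathsf D_r$ with $\Delta^{-1/2}H_r\Delta^{1/2}$. This proves (B.2).

*Step 4: identification.* Return to the deformation by $\epsilon$, keeping $\Theta$ fixed as a polynomial in $z$. For generic $\epsilon$, the coefficients $V_J(\rho+\mu)$ are finite for $\mu\in\Lambda_M^+$, and they vanish when $\mu+\nu_J\notin\Lambda_M^+$. So the $\mathsf D_r$ act on functions on $\rho+\Lambda_M^+$. By (B.1), the operator $F_{y,\epsilon}(\mathsf D)$ acts there by the matrix

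$$\mathcal N(\mu',\lambda)\,P_\lambda(\rho+\mu)\,P_\lambda(-\rho-\mu'),\qquad\mu,\mu'\in\Lambda_M^+ .$$

Let $x,x'\in\mathcal P$. Apply this operator to $\Theta\cdot F_{x',\epsilon}(E)$, whose restriction is supported at $\rho+\mu(x')$. Evaluate at $\rho+\mu(x)$ and let $\epsilon\to0$. By Theorem 4.3, $F_{y,0}(H)$ is the orthogonal projector onto $\Psi_y$. Using (B.2) and dividing by $\Theta(x')$, we obtain

$$\Delta(x)^{-1/2}\,\Psi_y(x)\,\overline{\Psi_y(x')}\,\Delta(x')^{1/2}=\mathcal N(\mu(x'),\lambda)\,P_\lambda(x)\,\overline{P_\lambda(x')} .$$

Choosing $x'$ with $\Psi_y(x')\neq0$ shows that $\Psi_y$ is a constant multiple of $\Delta^{1/2}P_\lambda$. Choosing $x'=x$ determines $|\Psi_y(x)|$. Together these prove Proposition 4.5. ∎
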